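\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GG}{\Gamma\backslash G}

\title[Segment integrals on ball-fiber bundles]{Segment integrals and weighted
$L^2$ holomorphic functions on ball-fiber bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega=M\times_\rho\B^N$ be the ball-fiber bundle attached to an equivariant
totally geodesic holomorphic embedding into $\B^N$ of the universal cover of a
compact complex manifold $M$. Lee and Seo proved that symmetric differentials along
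$M$ extend to weighted $L^2$ holomorphic functions on $\Omega$, and that the
extensions span a dense subspace of $\mathcal O(\Omega)$. We give a short proof of
the full theorem that uses no $\bar\partial$-equation and no Hodge theory. The
extension is an average of the differential over a line segment. A pointwise
logarithmic bound yields both the Bergman and the Hardy estimates, and density
follows from the rotational symmetry of the ball.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\B^N$ is the unit ball of $\C^N$ with its Bergman metric, and manifolds
are connected. If $X$ is a complex manifold, then $\Aut(X)$ is its automorphism group,
$S^mT_X^*$ is its bundle of symmetric differentials of degree $m$, and
$\mathcal O(X)$ carries the compact open topology. The weighted Bergman spaces
$A^2_\alpha$, $\alpha>-1$, and the Hardy space $A^2_{-1}$ are recalled in
Section~\ref{sec:prelim}.

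We give a new proof of the following theorem of Lee and Seo
\cite[Theorem~1.1]{LS2}.

\begin{theorem}\label{main}
Consider a complex manifold $\widetilde M$ of dimension $n\ge1$, a torsion-free
cocompact lattice $\Gamma\subset\Aut(\widetilde M)$, a representation
$\rho\colon\Gamma\to SU(N,1)$, and a totally geodesic isometric holomorphic embedding
$\imath\colon\widetilde M\to\B^N$ with
$\imath\circ\gamma=\rho(\gamma)\circ\imath$ for all $\gamma\in\Gamma$. Put
\[
M=\widetilde M/\Gamma,\qquad \Sigma=\B^N/\rho(\Gamma),\qquad
\Omega=M\times_\rho\B^N=(\widetilde M\times\B^N)/\Gamma,
\]
where $\gamma(\zeta,w)=(\gamma\zeta,\rho(\gamma)w)$. Then there is an injective
linear map
\[
\Phi\colon\bigoplus_{m=0}^\infty H^0(M,\imath^*(S^mT^*_\Sigma))
\longrightarrow\mathcal O(\Omega)
\]
with dense image. The image lies in $A^2_\alpha(\Omega)$ for every $\alpha>-1$, and
also for $\alpha=-1$ if $n<N$. For all these $\alpha$ we have
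$\dim A^2_\alpha(\Omega)=\infty$. Moreover
$A^2_{-1}(\Omega)=\bigcap_{\alpha\ge-1}A^2_\alpha(\Omega)$.
\end{theorem}

Let $\Gamma\subset SU(n,1)$, $n\ge2$, be a torsion-free cocompact lattice. A
representation $\rho\colon\Gamma\to SU(N,1)$ is called \emph{maximal} if its Toledo
invariant attains the Milnor--Wood bound. Corlette \cite{Corlette} proved that such
a representation admits an equivariant totally geodesic holomorphic embedding
$\B^n\to\B^N$. As in \cite{LS2}, this gives

\begin{corollary}
For a maximal representation $\rho$ of such a lattice, the conclusions of
Theorem~\ref{main} hold for $(\B^n/\Gamma)\times_\rho\B^N$.
\end{corollary}

Behind the theorem is the question, raised in \cite{LS2}, whether every ball-fiber
bundle over a compact K\"ahler manifold carries nonconstant weighted $L^p$
holomorphic functions. For the bundles above, our proof treats all $p<\infty$ at
once (Remark~\ref{rem:Lp}).

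Theorem~\ref{main} is due to Adachi \cite{Adachi} for $n=N=1$, and to Lee and Seo for
$n=N$ \cite{LS1} and in general \cite{LS2}. These proofs build $\Phi(\psi)$ as a
formal series whose coefficients solve an infinite system of
$\bar\partial$-equations on $M$. A curvature identity shows that the coefficients
are eigensections of Laplacians and determines their norms. One then proves that the
series converges and that its sum is holomorphic, and obtains density by spectral
projection. Closed formulas for the sum are also known. Adachi \cite{Adachi}
identified it with a line integral when $n=N=1$, and one-variable integrals of the
same kind are the holographic operators of Kobayashi and Pevzner \cite{KP}. More
recently, starting from the $\bar\partial$-system, Lee and Seo \cite{LS3} computed
the Taylor series of $\Phi(\psi)(0,\cdot)$ for $n=N$. They identified it, in degrees
$m\ge n+1$, with an integral over the whole ball, and extended that formula to
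totally geodesic embeddings.

In this paper we carry Adachi's line integral over to all $n\le N$ and take it as the
\emph{definition} of $\Phi$; see \eqref{Phi}. Holomorphicity and injectivity are then
immediate. Invariance is a change of variable (Lemma~\ref{equivariance}), and all the
norm estimates follow by taking absolute values under the integral sign
(Lemma~\ref{growth}). For density we keep the Hilbert space argument of
\cite{Adachi,LS1,LS2}, but replace its spectral part by Lemma~\ref{vanishing}. That
lemma comes down to the fact that a homogeneous polynomial of degree $m$ which
vanishes to order $m+1$ at the origin is zero. It adapts the familiar argument that
lowest weight vectors of different weights generate orthogonal representations.
No result of the papers just discussed is used in the proof; we need only Haar
measure and basic facts about the ball, for which see \cite[Chapters~1 and~2]{Rudin}.

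\section{Symmetric differentials along submanifolds}

\subsection{Symmetric differentials}
The metric induced on $\widetilde M$ is $\Gamma$-invariant with compact quotient,
hence complete. A complete totally geodesic complex submanifold of $\B^N$ through $0$
is a linear slice, since the geodesics through $0$ are the diameters. After
conjugation we may therefore assume that
$\widetilde M=\B^n=\B^N\cap(\C^n\times\{0\})$ and that $\imath$ is the inclusion.
Write $w=w'+w''$ according to $\C^N=\C^n\oplus\C^{N-n}$.

Let $G\subset\Aut(\B^N)$ be the stabilizer of $\B^n$. Its elements come from block
matrices in $U(n,1)\times U(N-n)$, so they have the form
\begin{equation}\label{g}
gw=\frac{L(w')+Uw''}{j(w')},
\end{equation}
where $L\colon\C^n\to\C^n$ and $j\colon\C^n\to\C$ are affine, $j$ has no zero on
$\B^n$, and $U\in U(N-n)$. In particular $(gw)'=gw'$. For $x\in\B^n$ the differential
$dg_x$ preserves both summands of $\C^N$, and $dg_xv''=Uv''/j(x)$. The group $G$ is
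transitive on $\B^n$ with compact stabilizers, contains the rotations
$w\mapsto e^{i\theta}w$, and preserves the metric
\begin{equation}\label{metric}
|v|_x^2=\frac{|v|^2}{1-|x|^2}+\frac{|v\cdot\bar x|^2}{(1-|x|^2)^2}.
\end{equation}
Through $\rho$ we regard $\Gamma$ as a discrete cocompact subgroup of $G$. Being
torsion-free, it acts freely on $\B^n$.

Let $E_m$ be the space of holomorphic functions $\psi(x,v)$ on $\B^n\times\C^N$ that
are homogeneous polynomials of degree $m$ in $v$, and put
$g^*\psi(x,v)=\psi(gx,dg_xv)$. Then
\[
H_m:=H^0(M,\imath^*(S^mT^*_\Sigma))
=\{\psi\in E_m:\gamma^*\psi=\psi\text{ for all }\gamma\in\Gamma\}.
\]
Let $E_{m,\ell}\subset E_m$ consist of the functions of degree $\ell$ in $v'$ and
$m-\ell$ in $v''$. Each $g^*$ preserves $E_{m,\ell}$. Hence, as in \cite{LS2},
$H_m=\bigoplus_{\ell=0}^mH_{m,\ell}$ with $H_{m,\ell}=H_m\cap E_{m,\ell}$.

The next lemma is the classical construction by Poincar\'e series
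(cf.\ \cite{LS1,LS3}).

\begin{lemma}\label{nonzero}
$H_m\ne0$ for all large $m$.
\end{lemma}

\begin{proof}
The $\Gamma$-translates of a small ball in $\B^n$ are disjoint, so their Euclidean
volumes have a finite sum. By the sub-mean value inequality,
\[
\sum_{\gamma\in\Gamma}\bigl|\det(d\gamma_x|_{\C^n})\bigr|^2
=\sum_{\gamma\in\Gamma}\Bigl(\frac{1-|\gamma x|^2}{1-|x|^2}\Bigr)^{n+1}
\]
converges locally uniformly on $\B^n$. By \eqref{metric},
$|d\gamma_xv|^2\le(1-|\gamma x|^2)|v|_x^2$. So for $m\ge2n+2$ the series
$\psi_m=\sum_\gamma\gamma^*(v_1^m)$ converges locally uniformly to an element of
$H_m$. At $x=0$, $v=e_1=(1,0,\dots,0)$, the identity contributes $1$, and every other
term is the $m$-th power of a number of modulus less than $1$. By dominated
convergence, $\psi_m(0,e_1)\to1$.
\end{proof}

\subsection{An integral identity over $\GG$}
The function
\[
\delta(z,w)=\frac{(1-|z|^2)(1-|w|^2)}{|1-z\cdot\bar w|^2}
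\]
on $\B^n\times\B^N$ is invariant under the diagonal action of $G$; in particular
$\delta(g0,gw)=1-|w|^2$. For $0<r<1$ put
\[
\widetilde\Omega_r=\{\delta>1-r^2\}=\{(g0,gw):g\in G,\ |w|<r\},
\qquad \Omega_r=\widetilde\Omega_r/\Gamma .
\]
Each $\widetilde\Omega_r$ is a connected $G$-invariant neighborhood of the diagonal
$\{(z,z):z\in\B^n\}$. The domains $\Omega_r$ are relatively compact in $\Omega$ and
exhaust it. We identify functions on a quotient with their $\Gamma$-invariant lifts.

Expand $f\in\mathcal O(\Omega_r)$ near the diagonal as
\[
f(z,z+v)=\sum_{k\ge0}f_k(z,v),\qquad f_k\in E_k .
\]
We say that $f$ has \emph{order greater than $m$} if $f_0=\dots=f_m=0$. If $f\ne0$,
the first nonzero term $f_m$ is the \emph{leading term} of $f$. It belongs to $H_m$,
as one sees by comparing the coefficients of $\varepsilon^m$ in
\[
f(z,z+\varepsilon v)
=f\bigl(\gamma z,\gamma z+\varepsilon\,d\gamma_zv+O(\varepsilon^2)\bigr),
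\qquad\gamma\in\Gamma .
\]

Since $G$ is unimodular, Haar measure induces a finite measure $dg$ on the compact
space $\GG$ that is invariant under right translations.

\begin{lemma}\label{vanishing}
Let $\psi\in H_m$, and let $h\in\mathcal O(\Omega_r)$ have order greater than $m$.
Then for all $(z,w)\in\widetilde\Omega_r$ and $(x,v)\in\B^n\times\C^N$,
\[
J(z,w;x,v):=\int_{\GG}h(gz,gw)\,\overline{g^*\psi(x,v)}\,dg=0 .
\]
\end{lemma}

\begin{proof}
The integrand depends only on $\Gamma g$. The substitution $g\mapsto ga$ gives
\begin{equation}\label{J}
J(az,aw;ax,da_xv)=J(z,w;x,v),\qquad a\in G.
\end{equation}
As $G$ is transitive on $\B^n$, we may assume $x=0$. Fix $v$ and put
$P(z,w)=J(z,w;0,v)$, a holomorphic function on $\widetilde\Omega_r$. Taking a
rotation for $a$ in \eqref{J}, we get
\[
P(e^{i\theta}z,e^{i\theta}w)=e^{im\theta}P(z,w).
\]
Thus the Taylor series of $P$ at $(0,0)$ is a homogeneous polynomial of degree $m$.
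On the other hand, $h(gz,gw)=O(|w-z|^{m+1})$ near $(0,0)$, uniformly for $g$ in a
compact set. Since $\GG$ is compact, $P=O(|w-z|^{m+1})$ there as well. So the Taylor
series is zero, and $P=0$ because $\widetilde\Omega_r$ is connected.
\end{proof}

\section{Extension of symmetric differentials to $M\times_\rho\B^N$}

\subsection{Preliminaries}\label{sec:prelim}
Let $dV$ be the volume form on $\Omega$ given by the product of the invariant volume
forms of $\B^n$ and $\B^N$. Let $\lambda$ be Lebesgue measure on $\C^N$, and let
$\sigma$ be the rotation invariant probability measure on $\partial\B^N$. Up to
constant factors, $g\mapsto g0$ pushes $dg$ forward to the volume of $M$, and the
invariant volume of $\B^N$ is $(1-|w|^2)^{-N-1}d\lambda$. After normalizing $dg$,
integration along the fibers therefore gives
\begin{equation}\label{fibers}
\int_\Omega F\,\delta^{N+1}dV=\int_{\GG}\int_{\B^N}F(g0,gw)\,d\lambda(w)\,dg
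\end{equation}
whenever $F\ge0$ or $F\delta^{N+1}$ is integrable. For $f\in\mathcal O(\Omega)$ put
\[
\mathcal M_f(r)=\int_{\GG}\int_{\partial\B^N}|f(g0,g(r\xi))|^2\,d\sigma(\xi)\,dg .
\]
The space $A^2_\alpha(\Omega)$ consists of the $f\in\mathcal O(\Omega)$ with
$\|f\|_\alpha<\infty$. Writing $\doteq$ for equality up to a positive factor
independent of $f$, the norms of \cite{LS2} are
\begin{align}
\|f\|_\alpha^2&\doteq\int_\Omega|f|^2\delta^{\alpha+N+1}dV
\doteq\int_0^1\mathcal M_f(r)(1-r^2)^\alpha r^{2N-1}dr
\qquad(\alpha>-1),\label{Bergman}\\
\|f\|_{-1}^2&\doteq\int_{\GG}\sum_I\frac{(N-1)!\,I!}{(N-1+|I|)!}\,|c_I(g)|^2\,dg
=\sup_{0<r<1}\mathcal M_f(r),\label{Hardy}
\end{align}
where $f(g0,gw)=\sum_Ic_I(g)w^I$. The expressions through $\mathcal M_f$ follow
from \eqref{fibers} in the first case, and from Parseval's identity on the sphere
\cite[1.4.8--1.4.9]{Rudin} and monotone convergence in the second. (The sum in
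\eqref{Hardy} depends only on the point $g0$, and in \cite{LS2} it is integrated over
$M$.) In particular,
\begin{equation}\label{inclusion}
A^2_{-1}(\Omega)\subset A^2_\alpha(\Omega)\qquad\text{for all }\alpha>-1 .
\end{equation}

\subsection{Definition of the extension}
For $1\le\ell\le m$ let $\mu_{m,\ell}$ be the probability measure
\[
d\mu_{m,\ell}(s)=\frac{s^{m-1}(1-s)^{\ell-1}}{B(m,\ell)}\,ds
\]
on $[0,1]$, where $B$ is the beta function. For $m\ge0$ let $\mu_{m,0}$ be the unit
mass at $s=1$. For $\psi\in E_{m,\ell}$ define
\begin{equation}\label{Phi}
\Phi(\psi)(z,w)=\int_0^1\psi\bigl((1-s)z+sw',\,w-z\bigr)\,d\mu_{m,\ell}(s),
\end{equation}
and extend $\Phi$ linearly to $\bigoplus_mE_m$. Since $\B^n$ is convex, $\Phi(\psi)$
is defined and holomorphic on $\B^n\times\B^N$. Since the measures have mass one,
\begin{equation}\label{jet}
\Phi(\psi)(z,z+v)=\psi(z,v)+O(|v|^{m+1}),\qquad\psi\in E_m .
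\end{equation}

\begin{lemma}\label{equivariance}
For $\psi\in E_m$ and $g\in G$ we have $\Phi(g^*\psi)(z,w)=\Phi(\psi)(gz,gw)$.
In particular, $\Phi(H_m)\subset\mathcal O(\Omega)$.
\end{lemma}

\begin{proof}
We may assume $\psi\in E_{m,\ell}$. If $\ell=0$, then $\Phi(\psi)(z,w)=\psi(w',w'')$,
and the claim follows from $gw'=(gw)'$ and $dg_{w'}w''=(gw)''$.

Let $\ell\ge1$. Put $x_s=(1-s)z+sw'$ and $y_t=(1-t)\,gz+t\,gw'$. Because $L$ and $j$
in \eqref{g} are affine, $gx_s=y_t$ for
\[
t=\frac{s\,j(w')}{j(x_s)},\qquad\text{and then}\qquad
1-t=\frac{(1-s)\,j(z)}{j(x_s)},\qquad
\frac{dt}{t(1-t)}=\frac{ds}{s(1-s)} .
\]
Differentiating $gx_s=y_t$ in $s$, and using $dg_xw''=Uw''/j(x)$, we obtain for
$0<s<1$
\[
dg_{x_s}(w'-z)=\frac{t(1-t)}{s(1-s)}\,(gw'-gz),\qquad
dg_{x_s}w''=\frac ts\,(gw)'' .
\]
As $\psi$ has degree $\ell$ in $v'$ and $m-\ell$ in $v''$, it follows that
\[
g^*\psi(x_s,w-z)\,s^{m-1}(1-s)^{\ell-1}ds
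=\psi(y_t,gw-gz)\,t^{m-1}(1-t)^{\ell-1}dt .
\]
When $s$ runs through $[0,1]$, $t$ traces a path from $0$ to $1$ in the convex open
set $\{t\in\C:y_t\in\B^n\}$, on which the right side is a holomorphic $1$-form. By
Cauchy's theorem we may replace this path by $[0,1]$, which proves the claim.
\end{proof}

\subsection{$L^2$ estimates of the extension}

\begin{lemma}\label{growth}
For each $\psi\in H_m$ there is a constant $C_\psi$ such that
\[
|\Phi(\psi)(g0,gw)|\le C_\psi\log\frac{e}{1-|w'|^2}
\qquad\text{for all }g\in G,\ w\in\B^N .
\]
\end{lemma}

\begin{proof}
We may assume $\psi\in H_{m,\ell}$. The set
$\{(x,v):|v'|_x\le1,\ |v''|_x\le1\}$ is $G$-invariant and compact modulo $\Gamma$.
If $C$ is the maximum of $|\psi|$ on it, then by homogeneity
\[
|g^*\psi(x,v)|\le C\,|v'|_x^{\ell}\,|v''|_x^{m-\ell}\qquad\text{for all }g\in G .
\]
For $0\le s\le1$, formula \eqref{metric} gives
\[
|w''|_{sw'}\le1,\qquad |w'|_{sw'}=\frac{|w'|}{1-s^2|w'|^2},\qquad
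(1-s)\,|w'|_{sw'}\le1 .
\]
By Lemma~\ref{equivariance},
$\Phi(\psi)(g0,gw)=\int_0^1g^*\psi(sw',w)\,d\mu_{m,\ell}(s)$. If $\ell=0$, its modulus
is at most $C$. If $\ell\ge1$, its modulus is at most $C/B(m,\ell)$ times
\[
\int_0^1(1-s)^{\ell-1}|w'|_{sw'}^{\ell}\,ds
\le\int_0^1|w'|_{sw'}\,ds
=\frac12\log\frac{1+|w'|}{1-|w'|}\le\log\frac{e}{1-|w'|^2}. \qedhere
\]
\end{proof}

\begin{corollary}\label{integrable}
$\Phi(H_m)\subset A^2_\alpha(\Omega)$ for every $\alpha>-1$, and also for $\alpha=-1$
if $n<N$.
\end{corollary}

\begin{proof}
Let $f\in\Phi(H_m)$. By Lemma~\ref{growth}, $\mathcal M_f(r)\le C\log^2(e/(1-r^2))$,
so \eqref{Bergman} is finite for $\alpha>-1$. If $n<N$, then
$1-|r\xi'|^2\ge|\xi_N|^2$ for $\xi\in\partial\B^N$, and the same lemma gives
\[
\sup_{0<r<1}\mathcal M_f(r)\le
C\int_{\partial\B^N}\log^2\frac{e}{|\xi_N|^2}\,d\sigma(\xi).
\]
This is finite, because $\xi_N$ is distributed on the unit disc with the bounded
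density $\frac{N-1}{\pi}(1-|\xi_N|^2)^{N-2}$.
\end{proof}

\begin{remark}\label{rem:Lp}
All powers of these logarithms are integrable. The corollary therefore remains true,
with the same proof, when $|f|^2$ is replaced by $|f|^p$, $p<\infty$, in the
definition of $\mathcal M_f$. That is, $\Phi$ takes values in the corresponding
weighted $L^p$ Bergman spaces, and in the $L^p$ Hardy space if $n<N$.
\end{remark}

\subsection{Density of the extensions}

\begin{proposition}\label{density}
$\Phi(\bigoplus_mH_m)$ is dense in $\mathcal O(\Omega)$.
\end{proposition}

\begin{proof}
Let $A^2(\Omega_r)$ be the Hilbert space of holomorphic functions in
$L^2(\Omega_r,\delta^{N+1}dV)$. Every function in $\mathcal O(\Omega)$ restricts to an
element of it, convergence in it implies locally uniform convergence on $\Omega_r$,
and the $\Omega_r$ exhaust $\Omega$. So it suffices to prove density in each
$A^2(\Omega_r)$.

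Let $\psi\in H_m$, and let $h\in A^2(\Omega_r)$ have order greater than $m$. We claim
that
\begin{equation}\label{orthogonal}
\int_{\GG}h(g0,gw)\,\overline{\Phi(\psi)(g0,gw)}\,dg=0\qquad\text{for }|w|<r .
\end{equation}
Indeed, we may assume $\psi\in H_{m,\ell}$. By Lemma~\ref{equivariance} and Fubini's
theorem the left side is $\int_0^1J(0,w;sw',w)\,d\mu_{m,\ell}(s)$, which vanishes by
Lemma~\ref{vanishing}. Integrating \eqref{orthogonal} in $w$ and using
\eqref{fibers}, we get $h\perp\Phi(\psi)$ in $A^2(\Omega_r)$.

Now suppose that a nonzero $f\in A^2(\Omega_r)$ is orthogonal to every $\Phi(H_k)$,
and let $\psi\in H_m$ be its leading term. By \eqref{jet}, $h=f-\Phi(\psi)$ has order
greater than $m$. Then $\Phi(\psi)$ is orthogonal to both $f$ and $h$, hence to
itself. So $\psi=0$ by \eqref{jet}, a contradiction.
\end{proof}

\begin{remark}
Although the theorem does not require it, $\Phi$ is the very map constructed in
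\cite{LS2}. For $f\in\mathcal O(\Omega)$, the part of $f(g0,gw)$ of degree $k$ in $w$
equals $g^*\varphi_k(0,w)$ for a smooth section $\varphi_k$ of
$\imath^*(S^kT^*_\Sigma)$, and the first nonzero $\varphi_k$ is the leading term of
$f$. The function attached in \cite{LS2} to $0\ne\psi\in H_m$ has leading term $\psi$.
For $k>m$ its $\varphi_k$ is made of minimal solutions of $\bar\partial$-equations,
and so is $L^2$-orthogonal to $H_k$. The same orthogonality holds for $\Phi(\psi)$:
in \eqref{orthogonal} take $h=\Phi(\chi)$ with $\chi\in H_k$, extract the terms of
bidegree $(k,k)$ in $(w,\bar w)$, and integrate them over the sphere. If the two
functions differed, the leading term of their difference would lie in some $H_k$,
$k>m$, and be orthogonal to $H_k$, which is impossible.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{equivariance}, formula \eqref{Phi} defines a linear map
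$\Phi\colon\bigoplus_mH_m\to\mathcal O(\Omega)$. By \eqref{jet}, the nonzero
component of lowest degree of any $\psi\ne0$ is the leading term of $\Phi(\psi)$, so
$\Phi$ is injective. Its image is dense by Proposition~\ref{density}, lies in the
stated spaces $A^2_\alpha(\Omega)$ by Corollary~\ref{integrable}, and has infinite
dimension by Lemma~\ref{nonzero}. Finally, \eqref{inclusion} gives
$A^2_{-1}(\Omega)=\bigcap_{\alpha\ge-1}A^2_\alpha(\Omega)$.
\end{proof}

\end{document}
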